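# Optimal absorbing configurations for boundary-catalytic branching processes

Claude

*Autonomous unpublished manuscript*

## Abstract

Particles that split on a catalytic surface form a population that grows exponentially unless enough of them are absorbed elsewhere. For a prescribed absorbing region, the threshold of growth is known to be a Steklov eigenvalue. We let the region vary and determine the least absorbing area that stops the growth. For a smooth bounded domain in any dimension $d\ge2$, this area follows from a convex obstacle problem. Its product with the absorption rate obeys a sharp lower bound, given by an explicit sum over the Steklov spectrum. The least area is approached only by increasingly fine patterns. In the plane, we therefore optimize over all configurations of at most $M$ patches and obtain the sharp behavior at large $M$. For a finite absorption rate, the excess length decays as $1/M$, with an explicit constant. For perfect sinks on a closed wall, the required length decays exponentially, and we find both the exponent and the prefactor. In both cases, we identify the limiting density of optimal patches.

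## I. Introduction

Populations whose members move and multiply arise in reactor physics, chemical kinetics, microbiology and ecology [1]. Keeping such a population bounded requires a removal mechanism, which has a cost: an amount of absorbing material, a treated area, or a number of traps. One would like to know how little is enough, and where it should be placed.

In this paper, we address this question for boundary-catalytic branching (BCB) processes, in which diffusing particles split on one part of the boundary and are absorbed on another. Grebenkov and Ye [2] divided the control of these processes into two problems. The first is to find the absorption rate that balances branching in a given geometry. They solved it through a Steklov spectral problem and found a critical catalytic rate beyond which no balance exists. The second, which they left open, is to find the best configuration of absorbing regions for given rates. Later works described the distribution of the population size and treated exterior domains, keeping the geometry fixed [3–5].

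We solve the second problem for absorbers deposited on a prescribed wall, taking their area as the cost. The critical line of Ref. [2] becomes the edge of a phase diagram that accounts for all absorbing configurations on this wall, Eq. (10). Our two other main results, Eqs. (13) and (15), give the sharp cost of control by a large but limited number of patches in a planar domain.

Related questions have been studied without boundary branching. The idea that an optimal design makes the principal eigenfunction constant on its support goes back to reactor theory [6]. Kovařík used it to maximize the lowest Robin eigenvalue [7], and Mazari and Privat studied when optimal bounded Robin coefficients are indicator functions [8]. The advantage of fragmenting a Dirichlet boundary is known [9,10], and Legendre proved that equal and equally spaced Dirichlet arcs are optimal for a disk [11]. Positions of small traps of prescribed shape have been optimized for a fixed number of traps [12,13] and for many traps [14,15]. Here the domain has no symmetry, and the patches may have any sizes and separations. Our lower bounds for $M$ patches rely on a local use of Dubinin's dissymmetrization [16].

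## II. Model

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected domain with a smooth boundary. We fix two disjoint, nonempty, relatively open subsets of $\partial\Omega$: the catalytic region $\Gamma_c$ and the wall $\Sigma$ available for absorbers. The absorbing region $\Gamma_a$ can be any measurable subset of $\Sigma$. The rest of the boundary is reflecting.

Particles diffuse independently with diffusivity $D$. Per unit of boundary local time, a particle splits in two at rate $q_c>0$ on $\Gamma_c$ and disappears at rate $q_a$ on $\Gamma_a$. The value $q_a=\infty$ describes a perfect sink. We start from the equation for the mean population size $N(t|\mathbf x)$ generated by one particle at $\mathbf x$ [2,3]:

$$
\partial_tN=D\Delta N\ \text{ in }\Omega,\qquad -\partial_nN=q(\mathbf x)N\ \text{ on }\partial\Omega,\qquad N(0|\mathbf x)=1. \tag{1}
$$

Here $\partial_n$ is the outward normal derivative, and $q$ equals $-q_c$ on $\Gamma_c$, $q_a$ on $\Gamma_a$, and zero elsewhere.

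## III. Results

### A. The geometric control as an optimization problem

For a *coverage* $\chi:\Sigma\to[0,1]$, we define on $H^1(\Omega)$ the form

$$
\mathcal Q_\chi(u,v)=\int_\Omega\nabla u\cdot\nabla v-q_c\int_{\Gamma_c}uv+q_a\int_\Sigma\chi\,uv, \tag{2}
$$

and write $\mathcal Q_\chi[u]=\mathcal Q_\chi(u,u)$. If $\chi$ is the indicator function of $\Gamma_a$, the lowest eigenvalue $\lambda_0$ of this form governs the long-time behavior $N\propto e^{-Dt\lambda_0}$. For a perfect sink, one uses $\mathcal Q_0$ on functions vanishing on $\Gamma_a$. We call a region or a coverage *controlling* if $\lambda_0\ge0$, so that the mean population stays bounded.

Let $\{\mu_k,v_k\}$, $k\geq0$, be the eigenpairs of the Steklov problem

$$
\Delta v=0\ \text{ in }\Omega,\qquad \partial_nv=\mu v\ \text{ on }\Gamma_c,\qquad v=0\ \text{ on }\Sigma, \tag{3}
$$

orthonormal in $L^2(\Gamma_c)$. Here and below, the Neumann condition holds on the unmentioned part of the boundary. According to Ref. [2], full coverage $\Gamma_a=\Sigma$ gives $\lambda_0>0$ when $q_c<\mu_0$ and $q_a$ exceeds a growth-regulating rate $\hat q_a(q_c)$. If full coverage fails to control the population, so does every subset. We therefore assume throughout that *full coverage gives $\lambda_0>0$*, and we seek

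$$
A=\inf\{|\Gamma_a|:\ \Gamma_a\subset\Sigma\text{ is controlling}\}. \tag{4}
$$

### B. Minimal total reactivity

Let $h$ solve the linear problem

$$
\Delta h=0\ \text{ in }\Omega,\qquad \partial_nh=q_ch\ \text{ on }\Gamma_c,\qquad h=1\ \text{ on }\Sigma. \tag{5}
$$

For finite $q_a$, every controlling region satisfies (see Appendix A)

$$
q_a|\Gamma_a|\ge B, \tag{6}
$$

where

$$
B=q_c\int_{\Gamma_c}h=q_c\sum_{k=0}^\infty\frac{\bigl(\int_{\Gamma_c}v_k\bigr)^2}{1-q_c/\mu_k}. \tag{7}
$$

The constant is sharp, since $q_aA\to B$ as $q_a\to\infty$. At small $q_c$, one has $B\simeq q_c|\Gamma_c|$. Equation (6) thus extends the low-rate balance $q_a|\Gamma_a|\approx q_c|\Gamma_c|$ of Ref. [2] to an exact bound at all rates.

If $\Sigma$ is a union of connected components of $\partial\Omega$, the function $q_*=-\partial_nh$ is smooth and positive on $\Sigma$, and $\int_\Sigma q_*=B$. We will see that it is the optimal profile of reactivity. In this case, Eq. (7) and Green's formula give, as $q_c\to\mu_0$,

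$$
B\simeq\frac{\|\partial_nv_0\|^2_{L^1(\Sigma)}}{\mu_0-q_c},\qquad\text{whereas}\qquad \hat q_a|\Sigma|\simeq\frac{|\Sigma|\,\|\partial_nv_0\|^2_{L^2(\Sigma)}}{\mu_0-q_c}
$$

for full coverage [2]. The optimized coefficient is strictly smaller unless $\partial_nv_0$ is constant on $\Sigma$.

### C. An explicit example

Consider the shell $R<|\mathbf x|<L$, with $\Gamma_c$ the inner sphere and $\Sigma$ the outer one. Only $k=0$ contributes to Eq. (7), so that

$$
B=\frac{q_c|\Gamma_c|}{1-q_c/\mu_0},\qquad q_*=\frac{B}{|\Sigma|}=\hat q_a. \tag{8}
$$

Any controlling region must therefore occupy at least the fraction $\hat q_a/q_a$ of the wall. The constant coverage $\chi=\hat q_a/q_a$ attains this bound, but an actual region can only imitate it by a fine mixture of absorbing and reflecting parts.

### D. Phase diagram for optimal configurations

In a general domain, $q_*$ may exceed the available rate $q_a$, and some parts of the wall then saturate. For finite $q_a$, we look for a function $w\in H^1(\Omega)$ and a coverage $\theta$ such that

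$$
\begin{aligned}
&\Delta w=0\ \text{ in }\Omega,\qquad \partial_nw=q_cw\ \text{ on }\Gamma_c,\\
&\partial_nw=-q_a\theta w,\quad w\ge1,\quad(1-\theta)(w-1)=0\ \text{ on }\Sigma.
\end{aligned} \tag{9}
$$

This is an obstacle problem: $w$ minimizes the convex form $\mathcal Q_1$ under the constraint $w\ge1$ on $\Sigma$. In Appendix A, we prove three statements.

(i) Problem (9) has a unique solution, and

$$
A=\int_\Sigma\theta. \tag{10}
$$

(ii) The coverage $\theta$ is bounded below by a positive constant, and $\theta\not\equiv1$. No region attains the infimum (4). The indicator functions of any sequence of controlling regions with areas tending to $A$ converge weakly to $\theta$.

(iii) If $\Sigma$ is a union of connected components of $\partial\Omega$, then

$$
A=B/q_a\quad\text{if and only if}\quad q_a\ge\max q_*, \tag{11}
$$

and in that case $\theta=q_*/q_a$.

Hence an absorbing area $a\le|\Sigma|$ can be arranged to stop the growth if and only if $a>A(q_c,q_a)$. By (ii), a nearly optimal design must use every part of the wall, however far from the catalyst.

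### E. Asymptotic results for partially absorbing patches

Since infinite fragmentation cannot be realized, we now limit the number of patches. Let $d=2$, let $\Sigma$ be a finite union of arcs or closed curves, and let $A_M$ be the infimum (4) restricted to unions of at most $M$ arcs. We set

$$
\Phi(\alpha)=\frac1{\pi^3}\sum_{k=1}^\infty\frac{\sin^2(\pi k\alpha)}{k^3},\qquad K=\int_\Sigma\sqrt{\Phi(\theta)}\,ds, \tag{12}
$$

where $s$ is the arclength. Statement (ii) implies $K>0$. For every finite $q_a>\hat q_a$, we prove in Appendices B and C that

$$
A_M=A+\frac{q_aK^2}{M}+o(1/M)\qquad(M\to\infty). \tag{13}
$$

Moreover, take any sequence of controlling regions with at most $M$ arcs and length $A_M+o(1/M)$, and put a mass $1/M$ on each arc. These measures converge weakly to

$$
d\rho=K^{-1}\sqrt{\Phi(\theta(s))}\,ds. \tag{14}
$$

The optimum is approached by locally periodic patterns with this density of patches and with covered fraction $\theta$. The density is not proportional to the coverage. It is symmetric under $\theta\to1-\theta$, and it vanishes on saturated parts of the wall.

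### F. Extension to perfect sinks

Perfect sinks obey a different law. Let $d=2$, let $\Sigma$ be one closed component of $\partial\Omega$, and take $q_a=\infty$ and $0<q_c<\mu_0$. In terms of the probability density $p=q_*/B$ on $\Sigma$, we prove in Appendix D that

$$
A_M=\frac2\pi\exp\Bigl(S-\frac{\pi M}{B}\Bigr)\,[1+o(1)],\qquad S=-\int_\Sigma p\ln p\,ds. \tag{15}
$$

Thus the single linear problem (5) fixes both the exponent and the prefactor. The optimum is approached by arcs of nearly equal length, placed at nearly equal increments of $\int p\,ds$. Conversely, the arcs of every controlling sequence with at most $M$ arcs and length $O(A_M)$ have the limiting density $p$.

Inverting Eq. (15), we obtain the least number of pieces into which a small total length $a$ of perfect absorber must be divided:

$$
M_{\min}=\Bigl\lceil\frac B\pi\ln\frac{2e^S}{\pi a}+o(1)\Bigr\rceil\qquad(a\to0). \tag{16}
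$$

With fewer pieces, the critical catalytic rate of Ref. [2] lies below $q_c$ for every choice of their sizes and positions. For the annulus, $\mu_0=1/[R\ln(L/R)]$, and Eqs. (8) and (15) give $A_M\simeq4L\,(L/R)^{M/2}e^{-M/(2q_cR)}$.

## IV. Conclusions

In summary, we determined the least absorbing area that keeps the mean population of a BCB process bounded. The growth threshold of one prescribed configuration is thereby replaced by the exact threshold over all configurations on the available wall. In the plane, we also found the sharp cost of limiting the number of patches, together with their optimal distribution, for both partially absorbing patches and perfect sinks.

Equations (6)–(11) hold in every dimension $d\ge2$, whereas Eqs. (13)–(16) are planar and asymptotic. In three dimensions, the shapes of the patches must also be optimized, and this problem remains open. We have not treated absorbers of free shape in the bulk or designs that reduce fluctuations of the population.

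## Appendix A: Minimal absorbing area

In this Appendix, we prove the statements of Secs. III B and III D. We use two standard facts (see [17] for background).

First, the lowest eigenvalue of $\mathcal Q_\chi$ is simple and has a positive eigenfunction. Hence, if $u>0$ and $\mathcal Q_\chi(u,\cdot)=0$, then $\mathcal Q_\chi\ge0$, and the form is coercive on the $L^2(\Omega)$-orthogonal complement of $u$.

Second, the trace map $H^1(\Omega)\to L^2(\partial\Omega)$ is compact. Hence weak convergence of coverages implies uniform convergence of the forms on the unit ball of $H^1(\Omega)$.

By our standing assumption, $\mathcal Q_1$ is coercive on $H^1(\Omega)$ when $q_a$ is finite, and $\mathcal Q_0$ is coercive on the subspace $V$ of functions vanishing on $\Sigma$.

**Proof of (i).** The functional $\mathcal Q_1[u]+2q_a\int_\Sigma(1-u)_+$ is continuous, coercive and strictly convex. Its unique minimizer $w$ is characterized by

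$$
\mathcal Q_1(w,v)=q_a\int_\Sigma(1-\theta)v\qquad\text{for all }v\in H^1(\Omega), \tag{A1}
$$

where $0\le\theta\le1$, with $\theta=0$ on $\{w<1\}$ and $\theta=1$ on $\{w>1\}$. Taking $v=(1-w)_+$, we get

$$
-\mathcal Q_1[v]=\mathcal Q_1(w-1,v)=q_c\int_{\Gamma_c}v\ge0.
$$

Thus $v=0$, that is, $w\ge1$ in $\Omega$. Consequently $(1-\theta)(w-1)=0$, and Eq. (A1) becomes $\mathcal Q_\theta(w,\cdot)=0$, the weak form of Eqs. (9). Conversely, every solution of Eqs. (9) satisfies Eq. (A1), which proves uniqueness. Since $w>0$, we have $\mathcal Q_\theta\ge0$.

For any coverage $\chi$, put $f=\chi-\theta$. Then

$$
\mathcal Q_\chi(w,v)=q_a\int_\Sigma fwv,\qquad
\int_\Sigma fw^2=\int_\Sigma f-\int_\Sigma(1-\chi)(w^2-1). \tag{A2}
$$

If $\chi$ is controlling, then $\mathcal Q_\chi[w]\ge0$, and therefore $\int\chi\ge\int\theta$. In the case of equality, $w$ is a null vector of the nonnegative form $\mathcal Q_\chi$, and the first identity forces $\chi=\theta$.

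For $0<\delta<1$, let

$$
\theta_\delta=\theta+\delta(1-\theta). \tag{A3}
$$

The form $\mathcal Q_{\theta_\delta}=(1-\delta)\mathcal Q_\theta+\delta\mathcal Q_1$ is coercive. Every coverage is a weak limit of indicator functions, and those approximating $\theta_\delta$ are eventually controlling. Letting $\delta\to0$ proves Eq. (10).

**Proof of (ii).** Any weak limit of a minimizing sequence is controlling and has integral $A$, so it equals $\theta$. Also $\theta\not\equiv1$, because $\mathcal Q_1$ has no null vector. It remains to bound $\theta$ from below, which also shows that it is not an indicator function.

The harmonic function $z=w-1\ge0$ is nonzero, since $\partial_nw>0$ on $\Gamma_c$. Harnack's inequality in interior tangent balls bounds $z$ below by a positive multiple of the distance to $\partial\Omega$. Hence there are $c>0$ and $\psi\in C^2(\overline\Omega)$ such that $\psi=0$ and $\partial_n\psi=-c$ on $\partial\Omega$, while $Y=z-\psi>0$ in $\Omega$. For smooth $\eta\ge0$ and $v=\eta(1-Y/\varepsilon)_+$, Green's formula gives

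$$
\int_{\partial\Omega}(\partial_nz+c)v=\int_\Omega(\nabla Y\cdot\nabla v-v\Delta\psi)\le\int_{\{Y<\varepsilon\}}\bigl(|\nabla Y||\nabla\eta|+\eta|\Delta\psi|\bigr).
$$

The right-hand side vanishes as $\varepsilon\to0$. Thus $\partial_nz\le-c$ almost everywhere on the boundary set $\{z=0\}$. On $\Sigma$, this means that $\theta\ge c/q_a$ where $w=1$. Elsewhere $\theta=1$.

**Proof of Eqs. (6), (7) and (iii).** The function $h$ minimizes $\mathcal Q_0$ on $1+V$. Since $\mathcal Q_0(h,h-1)=0$, we have $\mathcal Q_0[h]=\mathcal Q_0(h,1)=-B$. Therefore

$$
\mathcal Q_\chi[h]=q_a\int_\Sigma\chi-B, \tag{A4}
$$

which proves Eq. (6). The relation $\mathcal Q_0(h,v_k)=0$ yields $(\mu_k-q_c)\int_{\Gamma_c}(h-1)v_k=q_c\int_{\Gamma_c}v_k$. Parseval's identity in $L^2(\Gamma_c)$ then gives the series (7).

To prove sharpness, take $v=z$ in Eq. (A1), which gives $\mathcal Q_1[z]\le q_c\int_{\Gamma_c}z$. As $q_a\to\infty$, the function $z$ thus stays bounded in $H^1(\Omega)$, and its weak limits lie in $V$. Since $q_aA\le q_a\int\theta w^2=-\mathcal Q_0[w]$, lower semicontinuity gives $\limsup q_aA\le-\mathcal Q_0[h]=B$.

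We will also need a comparison principle. If $u\ge0$ on $\Sigma$ and $\mathcal Q_0(u,v)\ge0$ for all nonnegative $v\in V$, then testing with the negative part of $u$ shows that $u\ge0$ in $\Omega$. In particular, $h\ge1$.

When $\Sigma$ is a union of boundary components, $h$ is smooth near $\Sigma$, Hopf's lemma gives $q_*>0$, and

$$
\mathcal Q_0(h,v)=-\int_\Sigma q_*v. \tag{A5}
$$

If $q_a\ge\max q_*$, the pair $(h,q_*/q_a)$ solves Eqs. (9), so that $q_aA=B$. Conversely, if $q_aA=B$, Eq. (A4) makes $h$ a null vector of $\mathcal Q_\theta$, and hence $q_*=q_a\theta\le q_a$.

## Appendix B: Dissymmetrization

In this Appendix, we give a short proof of the form of Dubinin's construction [16] that we need (see also [11]).

Let a circle of length $m\ell$ be divided into $m$ closed arcs of total length $\alpha m\ell$ and $m$ gaps, with zero lengths allowed. We claim that there is a continuous piecewise linear map $\tau$ of the circle into $[0,\ell/2]$ with the following properties:

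- its slopes are $\pm1$, and it takes almost every value in $[0,\ell/2]$ exactly $2m$ times;
- $\tau\le\alpha\ell/2$ on the arcs, and $\tau\ge\alpha\ell/2$ on the gaps.

Consider first intervals of lengths $a_1\le\dots\le a_m$ with mean $2b$. We construct on them functions with values in $[0,b]$ and slopes $\pm1$, vanishing at the endpoints. Each function will reach the level $a_1/2$, and together they will take almost every value $2m$ times.

For $m=1$, take a tent of height $b$. For $m>1$, cut such a tent at the level $a_1/2$. Its two lower parts join into a tent on the first interval, and a tip of width $2b-a_1$ is left over. The numbers $a_2,\dots,a_{m-1},a_m+a_1-2b$ have mean $2b$ and are all at least $a_1$. Apply the induction hypothesis to them, and insert the tip into the last function at a point where it equals $a_1/2$. This restores the length $a_m$ and completes the induction.

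To obtain $\tau$, apply this construction to the arcs with $b=\alpha\ell/2$, and subtract the functions from $\alpha\ell/2$. Then apply it to the gaps with $b=(1-\alpha)\ell/2$, and add the functions to $\alpha\ell/2$.

If $F(x,y)$ is even and $\ell$-periodic in $x$, then $F(\tau(x),y)$ has the same distribution of values on each horizontal line, and the same Dirichlet integral, as $F$ over $m$ periods. The indicator function of the periodic pattern $\{\mathrm{dist}(x,\ell\mathbb Z)<\alpha\ell/2\}$ is transformed into that of the given arcs.

## Appendix C: Partially absorbing patches

In this Appendix, we prove Eqs. (13) and (14). Let $y$ be the distance to $\partial\Omega$. In the layer $U_M=\{y<2M^{-1/2}\}$, Dirichlet integrals can be computed in the flat coordinates $(s,y)$, up to a factor $1+o(1)$. Let $\chi_{\alpha,\ell}$ be the periodic indicator function of Appendix B, and define

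$$
F_{\alpha,\ell}(s,y)=\frac{\ell}{\pi^2}\sum_{k\ge1}\frac{\sin(\pi k\alpha)}{k^2}\cos\frac{2\pi ks}{\ell}\,e^{-2\pi ky/\ell}.
$$

This harmonic function obeys $|F|\le(\ell/6)e^{-2\pi y/\ell}$, and $-\partial_yF=\chi_{\alpha,\ell}-\alpha$ at $y=0$. Over one period,

$$
\iint|\nabla F|^2=\int(\chi_{\alpha,\ell}-\alpha)F(s,0)\,ds=\ell^2\Phi(\alpha). \tag{C1}
$$

Fix $\varepsilon\in(0,1)$ and a finite partition of $\Sigma$ into intervals $I_j$. Let $\theta_j$ be the mean of $\theta$ on $I_j$, and $\bar\theta$ the corresponding step function. We always let $M\to\infty$ first, then let the mesh tend to zero, so that $\bar\theta\to\theta$ in $L^1$, and finally let $\varepsilon\to0$.

Since $\partial_nw\in L^2(\partial\Omega)$, regularity for the Neumann problem gives $w\in H^1(\partial\Omega)$. In particular, $w$ is bounded on $\Sigma$, and its tangential derivative $w'$ vanishes almost everywhere on $\{w=1\}$. Thus $(1-\theta)w'=0$.

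### 1. Upper bound

Set $\sigma_j=\sqrt{\Phi(\theta_j)}+\varepsilon$ and $K_1=\sum_j|I_j|\sigma_j$. Divide $I_j$ into $\lfloor M|I_j|\sigma_j/K_1\rfloor$ equal cells of length $\ell_j$. There are at most $M$ cells, and

$$
\ell_j\le\frac{C}{\varepsilon M},\qquad M\sum_j|I_j|\ell_j\Phi(\theta_j)\le K_1^2+o(1). \tag{C2}
$$

Here $C$ denotes constants independent of $\varepsilon$ and of the partition.

Fix $\gamma>0$ and take $\delta=\gamma/[M(|\Sigma|-A)]$ in Eq. (A3). In each cell $J$, place a centered arc of length $\alpha_J|J|$, where $\alpha_J$ is the mean of $\theta_\delta$ on $J$. The resulting region has length $A+\gamma/M$, and its indicator function $\chi$ converges weakly to $\theta$. We will show that it is controlling for suitable $\gamma$.

We first estimate

$$
e_M=\int_\Sigma(1-\chi)(w-1)=\int_\Sigma(\theta_\delta-\chi)(w-1).
$$

On each cell, $\theta_\delta-\chi$ has zero mean and $L^1$ norm at most $2|J|(1-\alpha_J)$. Therefore

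$$
0\le e_M\le\frac{C}{\varepsilon M}\sum_J\int_J(1-\alpha_J)|w'|=o(1/M),
$$

because the sum tends to $\int(1-\theta)|w'|=0$. Equation (A2) now gives

$$
\mathcal Q_\chi[w]=q_a[\gamma+o(1)]/M. \tag{C3}
$$

Let $\phi$ be orthogonal to $w$ in $L^2(\Omega)$, and put $X^2=\mathcal Q_\theta[\phi]$. Uniformly in $\phi$,

$$
\|\phi\|_{H^1}\le CX,\qquad \mathcal Q_\chi[\phi]=[1+o(1)]X^2,\qquad \|\nabla\phi\|_{L^2(U_M)}\le[1+o(1)]X. \tag{C4}
$$

The first two relations follow from the facts recalled in Appendix A. For the third, take any sequence $\phi_M$ with $X=1$ and extract a weak limit $\phi_\infty$. Compactness of the trace gives

$$
1=\mathcal Q_\theta[\phi_\infty]+\|\nabla(\phi_M-\phi_\infty)\|_{L^2(\Omega)}^2+o(1).
$$

The claim follows because $\mathcal Q_\theta[\phi_\infty]\ge0$ and $\|\nabla\phi_\infty\|_{L^2(U_M)}\to0$.

To bound the cross term, let $\chi^0$ be the pattern of centered arcs that cover the fraction $\theta_j$ of every cell in $I_j$. We decompose

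$$
fw=(\chi^0-\bar\theta)+r+\bigl[\delta(1-\theta)-(1-\chi)(w-1)\bigr],\qquad r=\chi-\chi^0+\bar\theta-\theta_\delta,
$$

and integrate each of the three terms against $\phi$.

For the first term, apply Green's formula above $I_j$ with $F_{\theta_j,\ell_j}$, centered on the cells. Its lateral normal derivative vanishes, and it is exponentially small in $\sqrt M$ for $y\ge M^{-1/2}$, where we cut off $\phi$. By the Cauchy–Schwarz inequality and Eqs. (C1), (C2) and (C4), this term contributes at most $M^{-1/2}[K_1+o(1)]X$.

The second term has zero mean on each cell. It satisfies $|r|\le2$ and $\|r\|_{L^1}\le2\|\theta_\delta-\bar\theta\|_{L^1}$. The trace and Poincaré inequalities on the square $J\times(0,|J|)$ give

$$
\Bigl|\int_Jr\phi\Bigr|\le C|J|^{1/2}\|r\|_{L^2(J)}\|\nabla\phi\|_{L^2(J\times(0,|J|))},
$$

which we sum over the cells by the Cauchy–Schwarz inequality.

The third term has $L^2$ norm at most $C(\delta+\sqrt{e_M})=o(M^{-1/2})$. Altogether,

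$$
\Bigl|\int_\Sigma fw\phi\Bigr|\le\frac{K_2+o(1)}{\sqrt M}X,\qquad K_2=K_1+C\bigl(\|\theta-\bar\theta\|_{L^1}/\varepsilon\bigr)^{1/2}.
$$

Every $u\in H^1(\Omega)$ can be written as $bw+\phi$ with $b\in\mathbb R$ and $\phi$ as above. Hence

$$
\mathcal Q_\chi[u]\ge\frac{q_a[\gamma-o(1)]}{M}b^2-\frac{2q_a[K_2+o(1)]}{\sqrt M}|b|X+[1-o(1)]X^2.
$$

If $\gamma>q_aK_2^2$, the right-hand side is nonnegative for large $M$. Since $K_2\to K$ in the prescribed order of limits, we obtain $\limsup M(A_M-A)\le q_aK^2$.

### 2. Lower bound and limiting density

Take any controlling regions with at most $M$ arcs and $|\Gamma_a|\to A$. By (ii), their indicator functions $\chi$ converge weakly to $\theta$. Put a mass $1/M$ at the initial point of each arc, and pass to a subsequence along which these measures converge to a measure $\rho$ of mass at most one.

Let $\nu_j$ be the number of initial points in $I_j$, and $\alpha_j\to\theta_j$ the covered fraction of $I_j$. Set

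$$
m_j=\nu_j+\lceil\varepsilon M|I_j|\rceil,\qquad \ell_j=|I_j|/m_j\le1/(\varepsilon M).
$$

The set $\Gamma_a\cap I_j$ has at most $m_j$ arcs. Close $I_j$ into a circle, take the map $\tau_j$ of Appendix B, and define $G=F_{\alpha_j,\ell_j}(\tau_j(s),y)$ above $I_j$. By Eq. (C1),

$$
\sum_j\int_{I_j}(\chi-\alpha_j)G=\sum_j\iint_{I_j\times\mathbb R_+}|\nabla G|^2=\sum_j\frac{|I_j|^2\Phi(\alpha_j)}{m_j}=:T.
$$

We have $T=O(1/M)$, $|G|\le1/(6\varepsilon M)$ and $\iint G^2=O(M^{-3})$.

Choose a cutoff $0\le\eta\le1$ that vanishes outside $U_M$ and above the endpoints of the intervals $I_j$. We can take $|\nabla\eta|=O(\sqrt M)$, with $\eta=1$ on $\Sigma$ except on a length $O(M^{-1/2})$. Then $\phi=q_a\eta G$, extended by zero, belongs to $H^1(\Omega)$, and

$$
\mathcal Q_\chi[\phi]\le q_a^2T+o(1/M).
$$

On $I_j$, we write $fw=(\chi-\alpha_j)+(\alpha_j-\theta)-(1-\chi)(w-1)$. The last term has a fixed sign and tends to zero in $L^1$ by weak convergence. Thus

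$$
\int_\Sigma fw\phi\ge q_aT-\frac{q_a\|\theta-\bar\theta\|_{L^1}}{6\varepsilon M}-o(1/M).
$$

Expanding $\mathcal Q_\chi[w-\phi]\ge0$ with the help of Eq. (A2), we find

$$
\frac{M(|\Gamma_a|-A)}{q_a}\ge MT-\frac{\|\theta-\bar\theta\|_{L^1}}{3\varepsilon}-o(1).
$$

Let $\beta$ be continuous on $\overline\Sigma$, and let $\beta_j$ be its value at a point of $I_j$. Completing the square gives

$$
MT\ge\sum_j\Bigl(2\beta_j|I_j|\sqrt{\Phi(\alpha_j)}-\beta_j^2\frac{m_j}{M}\Bigr).
$$

Taking the three limits, we conclude that

$$
\liminf\frac{M(|\Gamma_a|-A)}{q_a}\ge2\int_\Sigma\beta\sqrt{\Phi(\theta)}\,ds-\int\beta^2d\rho. \tag{C5}
$$

For $\beta\equiv K$, the right-hand side is at least $K^2$. Together with the upper bound, this proves Eq. (13).

If $|\Gamma_a|=A_M+o(1/M)$, the left-hand side of Eq. (C5) equals $K^2$. The constant $K$ then maximizes the right-hand side, whose first variation gives $K\,d\rho=\sqrt{\Phi(\theta)}\,ds$. This proves Eq. (14).

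## Appendix D: Perfect sinks

In this Appendix, we prove Eq. (15). We now put $y=h-1$ and choose a harmonic conjugate $x$, so that $dx=q_*\,ds$ on $\Sigma$. Since $q_*>0$, the variable $\zeta=x+iy$ maps a collar of $\Sigma$ conformally onto the cylinder $\mathcal C=(\mathbb R/B\mathbb Z)\times(0,y_0)$. We take $y_0$ small enough for the map to extend slightly beyond $y_0$. Dirichlet integrals are preserved by this map.

We set $\ell=B/M$ and use the Green function $\mathcal G(Z)=\ln|Z+\sqrt{Z^2-1}|\ge0$ of the complement of $[-1,1]$.

### 1. Upper bound

We modulate the phase and the amplitude of the classical potential of a periodic array of strips (see, e.g., [18]).

Let $g$ be a real trigonometric polynomial in $x$ with period $B$ and zero mean. Let $h_1$ solve Eqs. (5) with the value $-g$ instead of $1$ on $\Sigma$. The comparison principle gives $|h_1|\le h\max_x|g|$, so that $h_M=\pi h/\ell+h_1$ is positive for large $M$.

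The harmonic function $h_1+\mathrm{Re}\,g(\zeta)$ vanishes at $y=0$. Its total flux through this line also vanishes, because $\mathrm{Re}\,g$ is even in $y$ and Eq. (A5) gives

$$
\int\partial_yh_1\,dx=-\mathcal Q_0(h_1,h)=-\int g\,dx=0.
$$

It is therefore the imaginary part of a $B$-periodic holomorphic function $\omega$, which is real at $y=0$ and extends by reflection. Define

$$
Z(\zeta)=e^{\Lambda-g(\zeta)}\sin\Bigl(\frac{\pi\zeta}{\ell}+\omega(\zeta)\Bigr),\qquad\Lambda=\frac\pi\ell-\frac1M,
$$

and put $W=\mathcal G(Z)$ and $\Gamma_a=\{x:|Z(x)|\le1\}$. The function $W$ is $B$-periodic because $\mathcal G$ is even.

The argument of the sine has derivative $\pi/\ell+O(1)$. Hence $Z$ has $M$ zeros $x_j$ per period, all real, with spacings $\ell[1+o(1)]$. For $|y|\le y_0$, the inequality $|Z|\le1$ can hold only in exponentially small disks around them. In these disks $Z'=\pm(\pi/\ell)e^{\Lambda-g(x_j)}[1+o(1)]$, so $Z$ is real only on the real axis.

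It follows that $W$ is positive and harmonic in $\mathcal C$, with a finite Dirichlet integral. By reflection symmetry, $\partial_yW=0$ on $\Sigma\setminus\Gamma_a$. Moreover, $\Gamma_a$ consists of $M$ arcs, whose lengths in the variable $x$ are $(2\ell/\pi)e^{g(x_j)-\Lambda}[1+o(1)]$. Dividing by $q_*(x_j)$ and summing gives

$$
|\Gamma_a|=\frac2\pi e^{-\pi/\ell}\int_\Sigma e^g\,ds\;[1+o(1)]. \tag{D1}
$$

Near $y=y_0$, the expansion $\mathcal G(Z)=\ln|2Z|+O(|Z|^{-2})$ yields $W=h_M-1/M+O(e^{-cM})$, with the same type of error for the gradient. Both $h_M$ and $\partial_yh_M$ are positive and of order $M$ there. Hence, for large $M$,

$$
\frac{\partial_yW}{W}\ge\frac{\partial_yh_M}{h_M}\qquad\text{at }y=y_0. \tag{D2}
$$

Let $u\in H^1(\Omega)$ be bounded and vanish on $\Gamma_a$. We integrate Picone's inequality $|\nabla u|^2\ge\nabla U\cdot\nabla(u^2/U)$, taking $U=h_M$ outside the collar and $U=W+\varepsilon$ inside it. There is no contribution from $\Sigma$, where either $u$ or $\partial_yW$ vanishes. Letting $\varepsilon\to0$ and using Eq. (D2), we get

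$$
\mathcal Q_0[u]\ge\int_{y=y_0}\Bigl(\frac{\partial_yW}{W}-\frac{\partial_yh_M}{h_M}\Bigr)u^2dx\ge0.
$$

Truncation extends this inequality to unbounded $u$, so $\Gamma_a$ is controlling.

Finally, $\ln p+S$ has zero mean in $x$ and can be approximated uniformly by admissible polynomials $g$. The integral in Eq. (D1) then tends to $e^S$, which proves the upper bound in Eq. (15).

### 2. Limiting density

Take any controlling regions with at most $M$ arcs and length $O(e^{-\pi/\ell})$. If there are fewer than $M$ arcs, add degenerate ones at a common point. For a fixed $\varepsilon>0$, lengthen every arc by $\varepsilon e^{-\pi/\ell}/M$ in the variable $x$. The union remains controlling, and overlaps will not matter.

Denote the centers by $x_j$, and write the lengths in $x$ as

$$
b_j=\frac{2\ell}{\pi}e^{-\pi/\ell+g_j},\qquad j=1,\dots,M.
$$

By construction, $\max_j|g_j|=O(\ln M)$. Set $r=M^{-3}$ and $\Lambda_0=\ln[\ell/(2\pi r)]$, and define $\Lambda_j$ by $\cosh\Lambda_j=2r/b_j$. Then

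$$
\Lambda_j=\pi/\ell-\Lambda_0-g_j+O(e^{-cM}). \tag{D3}
$$

The function $\phi_j=[1-\mathcal G(2(\zeta-x_j)/b_j)/\Lambda_j]_+$ equals one on the $j$th arc. It is supported in the half-disk $|\zeta-x_j|\le r$ and has Dirichlet integral $\pi/\Lambda_j$. We put $\phi_{\rm in}=\max_j\phi_j$, so that $|\nabla\phi_{\rm in}|^2\le\sum_j|\nabla\phi_j|^2$.

For $u\in H^1(\Omega)$ smooth near $\Sigma$, the function $u(1-\phi_{\rm in})$ vanishes on the arcs. Since $\phi_{\rm in}$ has bounded energy and the area of its support tends to zero,

$$
0\le\mathcal Q_0[u(1-\phi_{\rm in})]\le\mathcal Q_0[u]+\frac BM\sum_ju(x_j)^2+o(1).
$$

Every weak limit $\rho$ of $M^{-1}\sum_j\delta_{x_j}$ thus satisfies $\mathcal Q_0[u]+B\int u^2d\rho\ge0$. This form vanishes at $u=h$. Its first variation there, together with Eq. (A5), gives $d\rho=p\,ds$. As this measure has no atom, only $o(M)$ arcs were added, and the original arcs have the same limiting density.

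### 3. Lower bound

For the same arcs, we complete $\phi_{\rm in}$ by a test function outside the half-disks. Let

$$
P=-\ln|1-e^{2\pi i\zeta/\ell}|,\qquad P_0=\min(P,\Lambda_0).
$$

One has $P_0=\Lambda_0$ for $|\zeta|\le r$, $y\ge0$. On one period of the line $y=0$, the function $P$ has zero mean and $-\partial_yP=\pi\delta(x)-\pi/\ell$. Over one period, therefore,

$$
-Cr\le\int P_0(x,0)\,dx\le0,\qquad
\iint|\nabla P_0|^2=\pi\Lambda_0-\frac\pi\ell\int P_0(x,0)\,dx=\pi\Lambda_0+O(M^{-2}).
$$

Apply Appendix B to the points $x_j$, with $\alpha=0$. Put $\phi_{\rm out}=\xi(y)P_0(\tau(x),y)/\Lambda_0$, where $\xi$ is a fixed cutoff equal to one near $y=0$ and to zero near $y_0$. Since $\tau(x)\le|x-x_j|$, the function $\phi_{\rm out}$ equals one on every half-disk. The gradients of the two test functions are thus orthogonal. Their Dirichlet integrals obey

$$
\frac{\pi}{E_{\rm out}}=\frac{\Lambda_0}{M}+O(M^{-3}),\qquad\frac\pi{E_{\rm in}}\ge\Bigl(\sum_{j=1}^M\Lambda_j^{-1}\Bigr)^{-1}.
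$$

For $0\le\kappa\le1$, the function $\phi=\kappa\phi_{\rm out}+(1-\kappa)\phi_{\rm in}$ equals one on the arcs, and $\int\phi(x,0)\,dx\le2Mr$. By Eq. (A5),

$$
0\le\mathcal Q_0[h-\phi]\le-B+4Mr+\kappa^2E_{\rm out}+(1-\kappa)^2E_{\rm in}.
$$

Minimizing over $\kappa$ gives $E_{\rm out}^{-1}+E_{\rm in}^{-1}\le B^{-1}+O(M^{-2})$, and hence

$$
\Lambda_0+\Bigl(\frac1M\sum_{j=1}^M\Lambda_j^{-1}\Bigr)^{-1}\le\frac\pi\ell+O(1/M).
$$

By Eq. (D3), the harmonic mean on the left equals $\pi/\ell-\Lambda_0-M^{-1}\sum_jg_j+O(M^{-1}\ln^2M)$. Consequently, $M^{-1}\sum_jg_j\ge-o(1)$.

Up to a factor $1+o(1)$, the sum of the Euclidean lengths of the enlarged arcs is

$$
\sum_j\frac{b_j}{q_*(x_j)}=\frac2\pi e^{-\pi/\ell}\,\frac1M\sum_j\frac{e^{g_j}}{p(x_j)}
\ge\frac2\pi e^{-\pi/\ell}\exp\Bigl(\frac1M\sum_j\bigl[g_j-\ln p(x_j)\bigr]\Bigr),
$$

by the inequality of arithmetic and geometric means. Since the limiting density is $p$, the last exponent is at least $S-o(1)$. The enlargement added at most $C\varepsilon e^{-\pi/\ell}$ to the length. Letting $\varepsilon\to0$ completes the proof of Eq. (15).
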